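\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{enumerate}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\lp{\underline p}
\def\up{\overline p}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{defi}[theo]{\textbf{Definition}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\numberwithin{equation}{section}

\title{Sharp convergence to terrace solutions in multistable reaction-diffusion equations with discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the large-time behavior of all front-like solutions of a multistable reaction-diffusion equation whose reaction term jumps at the stable steady states. The initial datum need not be monotone or continuous. The limit is a terrace solution, except that finitely many reflected waves may survive when the terrace contains a standing wave. The convergence is either exponential or exactly of order $1/t$. The second case occurs for an open set of data as soon as two waves have the same speed, and we compute its leading term. In the first case we find the optimal exponent of convergence to a terrace solution.
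\end{abstract}

\section{Introduction}

This paper is about the asymptotics, as $t\to+\infty$, of the Cauchy problem
\begin{equation}\label{eq:rd}
\partial_t u=\partial_{xx}u+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0,
\end{equation}
for a multistable reaction term with discontinuities. Such terms model harvesting in population dynamics, and they bring the solution to a stable state in finite time~\cite{CKKP}. We keep the hypotheses of Giletti and Kim~\cite{GK}. There are numbers $0=\theta_0<\theta_1<\cdots<\theta_{2I}=1$ such that
\begin{equation}\label{H1}
f>0\ \text{ on }(-\infty,0)\cup\bigcup_{i=1}^{I}(\theta_{2i-1},\theta_{2i}),\qquad
f<0\ \text{ on }(1,\infty)\cup\bigcup_{i=0}^{I-1}(\theta_{2i},\theta_{2i+1}).
\end{equation}
Moreover,
\begin{equation}\label{H2}
f\text{ is bounded, and is $C^1$ and Lipschitz on each component of }\R\setminus\{\theta_0,\theta_2,\dots,\theta_{2I}\},
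\end{equation}
and its one-sided limits at the stable steady states satisfy
\begin{equation}\label{H3}
f(\theta_{2i}^-)>0>f(\theta_{2i}^+),\qquad 0\le i\le I.
\end{equation}
We set $f(\theta_{2i})=0$. All the jumps are downward, so there is $L>0$ with
\begin{equation}\label{onesided}
f(b)-f(a)\le L(b-a)\qquad\text{for all }a<b.
\end{equation}

For a smooth nondegenerate bistable reaction, Fife and McLeod~\cite{FM} proved that front-like solutions converge exponentially to a traveling wave. With more stable states, the wave is replaced by a stack of waves with ordered speeds, called a propagating terrace; see~\cite{FM,DGM,GM}, and Pol\'a\v{c}ik~\cite{Pol} for general front-like data. Dr\'abek and Tak\'a\v{c}~\cite{DT} proved the convergence of front-like solutions to a wave of nonzero speed for a class of bistable reactions which are only H\"older continuous.

Under \eqref{H1}--\eqref{H3}, Giletti, Kim and Kim~\cite{GKK} constructed the terrace and showed that each of its waves is constant outside a bounded interval. The waves can therefore be glued into exact solutions, called terrace solutions. The work closest to ours is~\cite{GK}. Its main theorem says that $u$ converges uniformly to a terrace solution if $u_0$ is front-like, \emph{nonincreasing}, of class $C^{1,\alpha}_{loc}$ and valued in $[0,1]$. The proof is by sliding and compactness, and gives no rate.
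\medskip

Here we treat all bounded front-like data and we find the rate. Two effects appear. First, the theorem of~\cite{GK} extends to non-monotone data if and only if no wave of the terrace has speed zero. Indeed a standing wave can be glued to its mirror image without any interaction. Steady states of this kind are known for non-Lipschitz reactions~\cite{DMT,CBK}. We prove that they are the only obstruction, and that the solution still has a single limit.

Second, the convergence need not be exponential, even for monotone data. When two waves with the same speed overlap on a length $d$, the solution crosses their common platform with a slope of order $d$, and the waves repel each other with a force of order $d^2$. The overlap thus decays like $1/t$ and never vanishes. This takes the place of the logarithmic separation of such waves for smooth reactions. We show that it is the only possible cause of a non-exponential rate.

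The proofs combine several classical ideas: the weighted energy of~\cite{FM}, written as a square as in~\cite{Bog}; a gradient inequality of \L ojasiewicz--Simon type~\cite{Simon}; and the reduction of the motion of fronts to differential equations~\cite{CP,FH}, with the forces read off a discrepancy function as in~\cite{BS}. Since $f$ is discontinuous, we derive all the corresponding estimates directly from the phase plane.

\section{Definitions and main results}

We first specify the solutions and the initial data that we consider.

\begin{defi}\label{def:sol}
Let $u_0\in L^\infty(\R)$. A \textbf{solution} of \eqref{eq:rd} is a measurable function $u$ such that $u(t)=e^{t\partial_{xx}}u_0+\int_0^te^{(t-s)\partial_{xx}}f(u(s))\,ds$ for all $t>0$. The datum $u_0$ is \textbf{front-like} if, in the sense of essential limits,
$$\liminf_{x\to-\infty}u_0(x)>\theta_{2I-1},\qquad \limsup_{x\to+\infty}u_0(x)<\theta_1 .$$
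\end{defi}

As $f$ is bounded, a solution belongs to $W^{1,2}_{p,loc}((0,\infty)\times\R)$ for all $p<\infty$, has a H\"older continuous derivative $\partial_xu$ for $t>0$, and satisfies \eqref{eq:rd} almost everywhere. Existence and uniqueness are checked in Section~\ref{sec:prelim}. We will use the following result.

\begin{theo}[\cite{GKK}]\label{th:exist}
Assume \eqref{H1}--\eqref{H3}. There exist stable steady states $0=p_0<\cdots<p_J=1$ (the platforms), speeds $c_1\ge\cdots\ge c_J$, widths $\eta_j>0$ and profiles $\phi_j\in C^1(\R)$, $1\le j\le J$, such that $\phi_j''+c_j\phi_j'+f(\phi_j)=0$ wherever $\phi_j$ is not a stable steady state, and
$$\phi_j=p_j\ \text{ on }(-\infty,0],\qquad \phi_j'<0\ \text{ on }(0,\eta_j),\qquad \phi_j=p_{j-1}\ \text{ on }[\eta_j,\infty).$$
This family, called the propagating terrace, is unique.
\end{theo}

By a \textbf{wave} with profile $\psi$, speed $\gamma$ and width $\ell$ we mean either $(\phi_j,c_j,\eta_j)$, or the \textbf{reflected wave} $(\phi_j(\eta_j-\cdot),0,\eta_j)$. The latter is allowed only if $c_j=0$.

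\begin{defi}\label{def:gen}
A \textbf{generalized terrace solution} is a function
$$\Psi(t,x)=\sum_{k=1}^n\big(\psi_k(x-\xi_k-\gamma_kt)-\psi_k(+\infty)\big),$$
where $(\psi_k,\gamma_k,\ell_k)$ are waves such that $\gamma_1\ge\cdots\ge\gamma_n$,
$$\psi_1(+\infty)=0,\qquad \psi_k(-\infty)=\psi_{k+1}(+\infty)=:q_k\quad(1\le k<n),\qquad\psi_n(-\infty)=1,$$
and $\xi_{k+1}+\ell_{k+1}\le\xi_k$ whenever $\gamma_k=\gamma_{k+1}$. If no wave is reflected, then $n=J$ and $\psi_k=\phi_k$, and $\Psi$ is a \textbf{terrace solution}.

An index $k$ with $\gamma_k=\gamma_{k+1}$ is a \textbf{junction}. It is \textbf{crossing} if $\psi_k$ and $\psi_{k+1}$ have the same monotonicity, and \textbf{turning} otherwise. It is \textbf{closed} if $\xi_{k+1}+\ell_{k+1}=\xi_k$, and \textbf{open} otherwise.
\end{defi}

Such a function solves \eqref{eq:rd} for large $t$, and for all $t\geq0$ if $\xi_{k+1}+\ell_{k+1}\le\xi_k$ for every $k$. Our first result identifies the limit of any front-like solution. Hypotheses \eqref{H1}--\eqref{H3} are in force throughout.

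\begin{theo}[Convergence]\label{th:conv}
For every front-like $u_0\in L^\infty(\R)$, there is a generalized terrace solution $\Psi$ such that
$$\|u(t,\cdot)-\Psi(t,\cdot)\|_{W^{1,\infty}(\R)}=O(1/t)\quad\text{ as }t\to+\infty.$$
If all the $c_j$ are nonzero, or if $u_0$ is nonincreasing, then $\Psi$ is a terrace solution. Whenever $\Psi$ is a terrace solution, $u(t,\cdot)$ is nonincreasing for all large $t$. If some $c_j$ vanishes, there are front-like data whose solution converges to no terrace solution.
\end{theo}

The exact rate involves two families of constants. With $\rho_j(x)=e^{c_jx}\phi_j'(x)^2$, let
\begin{equation}\label{def:mu}
\mu_j=\inf\left\{\int_0^{\eta_j}\rho_j\,g'^2\ \Big|\ \int_0^{\eta_j}\rho_j\,g^2=1,\ \int_0^{\eta_j}\rho_j\,g=0\right\},\qquad\mu=\min_j\mu_j,
\end{equation}
where $g\in H^1_{loc}(0,\eta_j)$. By \eqref{H3}, $\rho_j$ is comparable to $x^2(\eta_j-x)^2$. The compact embedding of $H^1$ in $L^2$ for radial functions on a ball of $\R^3$ then shows that $\mu_j$ is attained and positive. Formally, it is the spectral gap of the linearized operator at $\phi_j$ on $(0,\eta_j)$, with Dirichlet conditions.

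Next, given $\Psi$, put
$$M_k=\int_0^{\ell_k}e^{\gamma_kx}\psi_k'(x)^2\,dx,\qquad h_k=\frac1{|f(q_k^-)|}+\frac1{|f(q_k^+)|}.$$
For a set $S$ of crossing junctions, we will see that there is a unique vector $(s_0,\dots,s_n)$, positive on $S$ and zero elsewhere, such that
\begin{equation}\label{system}
\beta_k-\beta_{k+1}=h_ks_k\quad(k\in S),\qquad\text{where}\quad\beta_k:=\frac{s_k^2-e^{\gamma_k\ell_k}s_{k-1}^2}{2M_k}\quad(1\le k\le n).
\end{equation}

\begin{theo}[Rate of convergence]\label{th:rate}
In Theorem~\ref{th:conv}, there is a set $S$ of closed crossing junctions of $\Psi$, called the active set, for which the following holds.
\begin{enumerate}[$(i)$]
\item If $S\neq\emptyset$, then with the $\beta_k$ given by \eqref{system}, and uniformly in $x\in\R$,
\begin{equation}\label{expansion}
u(t,x)=\Psi(t,x)+\frac1t\sum_{k=1}^n\beta_k\,\psi_k'(x-\xi_k-\gamma_kt)+O(t^{-3/2}).
\end{equation}
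In particular $t\|u(t,\cdot)-\Psi(t,\cdot)\|_\infty$ has a positive limit. At a junction $k\in S$, the solution crosses the level $q_k$ with $|\partial_xu|=s_k/t+O(t^{-3/2})$.
\item If $S=\emptyset$, then $\|u(t,\cdot)-\Psi(t,\cdot)\|_{W^{1,\infty}(\R)}=O(e^{-\nu t})$ for some $\nu>0$. One can take $\nu=\mu$ if $\Psi$ has no closed turning junction, and in particular if $\Psi$ is a terrace solution.
\end{enumerate}
\end{theo}

Both rates are optimal, already for the initial data of~\cite{GK}.

\begin{theo}[Optimality]\label{th:opt}
Let $S_*=\{j\,|\ c_j=c_{j+1}\}$.
\begin{enumerate}[$(i)$]
\item For every $S\subset S_*$, there is a nonincreasing front-like $u_0\in C^{1,1}(\R;[0,1])$ such that, for all data in an $L^\infty$-neighborhood of $u_0$, the limit is a terrace solution and the active set is $S$.
\item For the Heaviside datum $\mathbf 1_{(-\infty,0)}$, the active set is $S_*$.
\item There is a nonincreasing front-like $u_0\in C^{1,1}(\R;[0,1])$ whose active set is empty and such that $\liminf_{t\to\infty}e^{\mu t}\|u(t,\cdot)-\Psi(t,\cdot)\|_\infty>0$.
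\end{enumerate}
\end{theo}

If $S_*=\emptyset$, no generalized terrace solution has a crossing junction. Hence all front-like solutions converge exponentially if and only if the speeds $c_j$ are pairwise distinct. We do not determine the best exponent $\nu$ when $\Psi$ has a closed turning junction; this case requires both a zero speed and a non-monotone datum.

\begin{rem}
Let $f(u)=u-\frac14$ on $(0,\frac12)$ and $f(u)=u-\frac34$ on $(\frac12,1)$. Then $c_1=c_2=0$, $\phi_1=\phi_2-\frac12=\frac14(1+\cos x)$ on $(0,\pi)$, and $\mu=3$. For $S=\{1\}$ we get $s_1=\pi/4$ and $\beta_1=-\beta_2=\pi$. So a solution which converges to a terrace solution either does so at least as fast as $e^{-3t}$, or crosses the level $\frac12$ with a slope equivalent to $-\pi/(4t)$.
\end{rem}

\paragraph{Plan of the paper:} Section~\ref{sec:prelim} reduces the problem to waves with a common speed and introduces the energy. In Section~\ref{sec:static} we describe the functions which almost solve the traveling wave equation. Theorems~\ref{th:conv}, \ref{th:rate} and~\ref{th:opt} are proved in Sections~\ref{sec:conv}, \ref{sec:rate} and~\ref{sec:opt} respectively.

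\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison and splitting}

The first proposition extends the well-posedness result of~\cite{CKKP} to bounded data, by the same regularization method.

\begin{prop}\label{prop:wp}
Each $u_0\in L^\infty(\R)$ has a unique solution, and any two solutions satisfy
\begin{equation}\label{kato}
(u-\tilde u)_+(t,\cdot)\le e^{Lt}e^{t\partial_{xx}}(u_0-\tilde u_0)_+ .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{onesided} and Kato's inequality, $(u-\tilde u)_+$ is a sub-solution of $\partial_t-\partial_{xx}-L$. This gives \eqref{kato} and uniqueness. For existence, multiply $f$ by a smooth cutoff which vanishes near the $\theta_{2i}$ and equals $1$ outside their $\ep$-neighborhoods. By parabolic estimates, a subsequence of the corresponding solutions converges locally uniformly in $t>0$ to a mild solution of $\partial_tu-\partial_{xx}u=g$, where $g$ is bounded and equals $f(u)$ wherever $u\notin\{\theta_{2i}\}$. On a level set of $u$, both $\partial_tu$ and $\partial_{xx}u$ vanish almost everywhere. So $g=f(u)$ almost everywhere.
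\end{proof}

The last argument also shows that the weak solutions of~\cite{CKKP,GK} are solutions in our sense. By \eqref{kato}, the comparison principle holds and monotonicity in $x$ is preserved. By interpolation, $u(t,\cdot)\in W^{1,\infty}$ depends continuously on $u_0\in L^\infty$ for each $t>0$.

Now fix some consecutive waves of the terrace with a common speed $c$. Let $\cP$ be the set of their platforms, $\lp=\min\cP$ and $\up=\max\cP$. Given $R>0$, a \textbf{confined solution} is a solution of
\begin{equation}\label{moving}
\partial_tv=\partial_{xx}v+c\,\partial_xv+f(v),\qquad t>0,\ x\in\R,
\end{equation}
with $v(0,\cdot)\in C^1$, which at all times satisfies
\begin{equation}\label{confined}
\lp\le v\le\up,\qquad v=\up\ \text{ for }x\le-R,\qquad v=\lp\ \text{ for }x\ge R.
\end{equation}
The next result follows the trapping argument of~\cite{GK}, but does not use monotonicity.

\begin{prop}\label{prop:split}
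Let $u_0$ be front-like. There is $R>0$ such that, for all large $T$, we have $0\le u(T+t,x)\le1$ for $t\geq0$, and the following holds. For each $c\in\{c_1,\dots,c_J\}$, if $\cP$ is the set of platforms of all the waves with speed $c$, then
$$v(t,x)=\max\Big\{\lp,\ \min\big\{\up,\ u(T+t,x+c(T+t))\big\}\Big\}$$
is a confined solution. The same $R$ and $T$ are valid in an $L^\infty$-neighborhood of $u_0$.
\end{prop}

\begin{proof}
By comparison with solutions of $y'=f(y)$, we have $0\le u\le1$ after a finite time. Choose $0<\kappa<\kappa'<\theta_1$ with $\limsup_{+\infty}u_0<\kappa$, then $\lambda>0$ with $f\le-\lambda$ on $(0,\kappa']$, and $T_0\ge2\kappa'/\lambda$. The solution starting from the constant $\kappa$ stays below $\kappa$, so \eqref{kato} gives $u\le\kappa'$ on $[0,T_0]\times[x_1,\infty)$ for some $x_1$. For large $y$, consider
$$\overline u(t,x)=\Big(\kappa'-\frac{\lambda t}2\Big)_++\frac\lambda4(x-y)^2\qquad\text{ on }[0,T_0]\times\{\lambda(x-y)^2\le4\kappa'\}.$$
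It is above $u$ on the parabolic boundary. Where $u>\overline u$, we have $\partial_tu-\partial_{xx}u\le-\lambda\le\partial_t\overline u-\partial_{xx}\overline u$. Hence $u\le\overline u$, and $u(T_0,y)\le0$. The argument on the left is symmetric. So, for $T_0$ large, $u(T_0,\cdot)$ takes values in $[0,1]$, equals $1$ on a left half-line and equals $0$ on a right half-line.

It follows that $u$ lies between two terrace solutions for $t\ge T_0$. For $R$ large and all large $t$, both of these equal $\up$ on $[ct-R-1,ct-R]$ and $\lp$ on $[ct+R,ct+R+1]$. They are at least $\up$ to the left of these two intervals, at most $\lp$ to their right, and in $[\lp,\up]$ between them. The same is then true of $u$, so its truncation is again a solution. All the choices are uniform for data close to $u_0$.
\end{proof}

Since $u(T+t,x)$ is the sum over all speeds $c$ of the functions $v(t,x-c(T+t))-\lp$, it is enough to study confined solutions. From now on, unless otherwise stated, the constants $C>0$ and those implied by $O(\cdot)$ depend only on $f$ and $R$.

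\subsection{The energy}

Define $Q:[\lp,\up]\to[0,\infty)$ by $Q(\phi_j)=-\phi_j'$ for each of the fixed waves. The traveling wave equation and \eqref{H3} give
\begin{equation}\label{Q}
QQ'=cQ-f\quad\text{a.e.},\qquad C^{-1}\operatorname{dist}(s,\cP)\le Q(s)^2\le C\operatorname{dist}(s,\cP).
\end{equation}
Thus $Q^2$ is Lipschitz, and $Q$ is locally Lipschitz outside $\cP$. Let $G$ be a primitive of $Q$. Then $F=cG-Q^2/2$ is a primitive of $f$.

Let $\cX$ be the set of functions $v\in W^{2,\infty}(\R)$ which satisfy \eqref{confined}. To $v\in\cX$ we associate
$$w=v''+cv'+f(v),\qquad\delta=\|w\|_{L^2},\qquad r=v'+Q(v),\qquad z=\tfrac12\big(v'^2-Q(v)^2\big).$$
All of $w$, $r$ and the discrepancy $z$ vanish outside $[-R,R]$. From \eqref{Q} we get
\begin{equation}\label{zprime}
z'=v'w-cv'r,\qquad (e^{cx}z)'=e^{cx}\Big(v'w-\frac c2r^2\Big),
\end{equation}
and
\begin{equation}\label{square}
e^{cx}\Big(\frac12v'^2-F(v)\Big)=\frac12e^{cx}r^2-\big(e^{cx}G(v)\big)'.
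\end{equation}
Therefore the two energies
$$\cE(v)=\frac12\int_\R e^{cx}r^2,\qquad\cL(v)=\int_{-R}^Re^{cx}\Big(\frac12v'^2-F(v)\Big)$$
differ by a constant independent of $v$.

\begin{lem}\label{lem:energy}
A confined solution satisfies $\frac d{dt}\cE(v(t))=-\int e^{cx}w^2$. For every $t\ge1$, we have $v(t)\in\cX$ and
\begin{equation}\label{smoothing}
\|w(t)\|_\infty^2\le C\big(\cE(v(t-1))-\cE(v(t))\big).
\end{equation}
\end{lem}

\begin{proof}
We have $w=\partial_tv$ almost everywhere. The first claim is the usual energy identity for $\cL$, which is valid because $v\in W^{1,2}_{2,loc}$ and $F$ is Lipschitz. By \eqref{kato}, for $\tau>0$ and $s\in[t-1,t-\frac12]$,
$$\|v(t+\tau)-v(t)\|_\infty\le C\|v(s+\tau)-v(s)\|_{L^2}.$$
We square, average in $s$, divide by $\tau^2$ and let $\tau\to0$. This gives \eqref{smoothing} for almost every $t$. For a general $t$, take such times $t_m\to t$. Then $v(t_m)\to v(t)$ in $C^1$, and $v''(t_m)\to v''(t)$ weakly-$*$ in $L^\infty$. Hence $w(t_m)\to w(t)$ weakly-$*$ on the set where $v(t)\notin\{\theta_{2i}\}$, while $w(t)=0$ almost everywhere on its complement.
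\end{proof}

\section{Almost traveling profiles}\label{sec:static}

Time plays no role in this section. We show that a function with a small residual $w$ is close to a chain of waves, and we estimate its energy.

\begin{prop}\label{prop:cells}
There is $\delta_0>0$ such that any $v\in\cX$ with $\|w\|_\infty\le\delta_0$ has the following structure. The set $\{v\notin\cP,\ v'\ne0\}$ consists of $n\le C$ intervals $(a_k,b_k)$, called cells and numbered from right to left. The function $v$ is constant on each component of the complement. There are waves $\psi_1,\dots,\psi_n$ with speed $c$, called the pattern of $v$, with
$$\psi_1(+\infty)=\lp,\qquad\psi_k(-\infty)=\psi_{k+1}(+\infty)=q_k,\qquad\psi_n(-\infty)=\up,$$
and shifts $\xi_k$, such that $v$ has the monotonicity of $\psi_k$ in the $k$-th cell and
\begin{equation}\label{close}
|v-\psi_k(\cdot-\xi_k)|+|v'-\psi_k'(\cdot-\xi_k)|\le C\delta\quad\text{ in }(a_k,b_k).
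\end{equation}
Set $\sigma_k=|v'(a_k)|$, $\sigma=\max_k\sigma_k$, $z_k=z(a_k)$, $z_0=0$ (note that $z_n=0$ too), and define the overlaps $d_k=\xi_{k+1}+\ell_{k+1}-\xi_k$. Then
\begin{equation}\label{ends}
\sigma^2\le C\delta,\qquad|a_k-\xi_k|+|b_k-\xi_k-\ell_k|\le C(\sigma+\delta),
\end{equation}
and moreover:
\begin{enumerate}[$(i)$]
\item at a crossing junction, $v(a_k)=q_k$, $z_k=\sigma_k^2/2$ and $\sigma_k=(d_k)_+/h_k+O(\delta)$;
\item at a turning junction, $\sigma_k=0$, $z_k\le0$ and $d_k\le C\delta$; if $z_k<0$, then $|d_k|\le C\delta$;
\item the function $v-\lp-\sum_k\big(\psi_k(\cdot-\xi_k)-\psi_k(+\infty)\big)$ is $O(\delta)$ in $L^\infty$ and $O(\sigma+\delta)$ in $W^{1,\infty}$;
\item with $\chi_k(x)=e^{cx}\psi_k'(x)$, we have
$$\int_\R\big(v(x+\xi_k)-\psi_k(x)\big)\chi_k(x)\,dx=0,\qquad\int_\R v'(x+\xi_k)\chi_k(x)\,dx=M_k+O(\delta).$$
\end{enumerate}
\end{prop}

\begin{proof}
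\textit{Step 1: the discrepancy is small.} Since $v''+cv'$ is bounded, $|v'|\le C$. Integrating the second identity in \eqref{zprime} over $\R$, and then over half-lines, we find
\begin{equation}\label{zsmall}
|c|\int_\R r^2\le C\delta,\qquad|z|\le C\delta .
\end{equation}
In particular $v'$ is small where $v$ is close to $\cP$. By \eqref{H3} and $v''=w-cv'-f(v)$, we can fix a small $\ep_0>0$, and then $\delta_0$, so that for each $p\in\cP$
\begin{equation}\label{convex}
\operatorname{sgn}(v-p)\,v''\ge C^{-1}\quad\text{ a.e. in }\{0<|v-p|\le\ep_0\}.
\end{equation}

\textit{Step 2: the cells.} At an end of a cell, either $v\in\cP$ or $v'=0$. In both cases $\operatorname{dist}(v,\cP)\le C\delta$, by \eqref{Q} and \eqref{zsmall}. The two end values cannot be close to the same platform $p$. Otherwise, by \eqref{convex}, we would have $v\notin\cP$ and $v'\neq0$ at the end where $|v-p|$ is larger. So in each cell $v$ runs monotonically from one platform to an adjacent one, up to $O(\delta)$. As $|v'|\le C$, there are at most $C$ cells. In an increasing cell $\int r^2\ge2\int Q(v)v'\ge C^{-1}$, so by \eqref{zsmall} there is no such cell unless $c=0$. This defines the pattern.

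Outside the cells $v'=0$ almost everywhere, so $v$ is constant on each $[b_{k+1},a_k]$ and on the two remaining half-lines. If $v(a_k)\neq q_k$, then \eqref{convex} shows that $b_{k+1}=a_k$ and that this point is a strict local extremum, so the junction is turning. Thus $v(a_k)=q_k$ and $z_k=\sigma_k^2/2$ at a crossing junction. At a turning junction, $\sigma_k=0$ and $z_k=-Q(v(a_k))^2/2\le0$. With \eqref{zsmall} we get $\sigma^2\le C\delta$.

\textit{Step 3: comparison with a wave.} Consider a decreasing cell $(a,b)$; an increasing one is treated by changing $x$ into $-x$. Let $\psi=\phi_j(\cdot-\xi)$ be the translate of its wave which takes the value $(p_{j-1}+p_j)/2$ at the same point as $v$. Where $\operatorname{dist}(v,\cP)\ge\ep_0/2$, we have $|r|=2|z|/(|v'|+Q(v))\le C\delta$. There we compare $v'=-Q(v)+r$ with $\psi'=-Q(\psi)$, and Gronwall's lemma gives \eqref{close}.

Let $p=p_{j-1}$ and let $x_1\in(a,b)$ be the point where $v=p+\ep_0/2$. Take a Lipschitz function $\tilde f$ on $\R$ which equals $f$ on $(p,p+\ep_0]$. Let $\tilde\psi$ be the solution of $\tilde\psi''+c\tilde\psi'+\tilde f(\tilde\psi)=0$ which equals $\psi$ on $[x_1,\xi+\eta_j]$. Gronwall's lemma now gives $|v-\tilde\psi|+|v'-\tilde\psi'|\le C\delta$ on $[x_1,b]$. Moreover
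$$\tilde\psi'(\xi+\eta_j+y)=|f(p^+)|\,y+O(y^2).$$
Put $y_b=b-\xi-\eta_j$. Since $v'\le0$ on $[x_1,b]$, we must have $y_b\le C\delta$, and so \eqref{close} holds on $[x_1,b]$. If $y_b<0$, then $y_b^2\le C(\psi(b)-p)\le C\delta$. In either case $v'(b)=|f(p^+)|y_b+O(\delta)$. The left end is similar, and we obtain
\begin{equation}\label{ends2}
\xi+\eta_j-b=\frac{|v'(b)|}{|f(p_{j-1}^+)|}+O(\delta),\qquad a-\xi=\frac{|v'(a)|}{|f(p_j^-)|}+O(\delta).
\end{equation}

\textit{Step 4: conclusion.} From \eqref{ends2} we get \eqref{ends} and
$$d_k=h_k\sigma_k-(a_k-b_{k+1})+O(\delta).$$
As $a_k=b_{k+1}$ whenever $z_k\neq0$, statements $(i)$ and $(ii)$ follow. By \eqref{ends}, outside its own cell the wave $\psi_k(\cdot-\xi_k)$ has a derivative $O(\sigma+\delta)$, and differs from the relevant limit $\psi_k(\pm\infty)$ by $O((\sigma+\delta)^2)=O(\delta)$. This gives $(iii)$. It also shows that the first integral in $(iv)$ is $O(\delta)$, and that the second one, which is its derivative with respect to $\xi_k$, is $M_k+O(\delta)$. So we can cancel the first integral by changing $\xi_k$ by $O(\delta)$, in a locally unique way. Since $\psi_k'$ is Lipschitz, the other estimates are not affected.
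\end{proof}

Let $\cE_*$ be the energy of an exact chain with the same pattern. It is twice the sum, over the reflected waves $\psi_k$, of the integral of $Q$ on the range of $\psi_k$. In particular $\cE_*=0$ if $c\ne0$.

\begin{lem}\label{lem:loj}
In the setting of Proposition~\ref{prop:cells},
$$-C\delta\le\cE(v)-\cE_*\le C(\delta^2+\sigma^3)\le C\delta^{3/2}.$$
\end{lem}

\begin{proof}
Let $V$ be equal to $\psi_k(\cdot-\xi_k)$ in the $k$-th cell and to $v$ elsewhere, and compute $\cL(V)$ piece by piece. By \eqref{ends}, the one-sided limits of $V$ at the ends of the cells are within $C(\sigma+\delta)^2$ of the platforms. By \eqref{Q}, the jumps of $G(V)$ are then $O((\sigma+\delta)^3)$. We apply \eqref{square} to $V$, noting that $V'+Q(V)$ equals $2V'=2Q(V)$ in the increasing cells and $0$ elsewhere. This gives
$$\cE(v)-\cE_*=\cL(v)-\cL(V)+O((\sigma+\delta)^3).$$
The lower bound follows from \eqref{close}. By \eqref{onesided}, in each cell
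$$\frac12v'^2-F(v)\le\frac12V'^2-F(V)+v'(v-V)'-f(v)(v-V)+\frac L2(v-V)^2 .$$
We multiply by $e^{cx}$ and integrate by parts to get
$$\cL(v)-\cL(V)\le\sum_k\Big[e^{cx}v'(v-V)\Big]_{a_k}^{b_k}-\int e^{cx}w(v-V)+C\delta^2 .$$
The integral is $O(\delta^2)$. At an end of a cell where $v'\ne0$, the value of $v$ is a platform, so the boundary terms are $O(\sigma(\sigma+\delta)^2)$.
\end{proof}

The last lemma of this section is only needed for the optimal exponent.

\begin{lem}\label{lem:gap}
Assume in addition that $z_k=0$ at every turning junction. Then
\begin{equation}\label{rpoint}
\big||v'|-Q(v)\big|\le C\big(\sigma+\|w\|_\infty Q(v)\big),
\end{equation}
\begin{equation}\label{gap}
2\mu\big(\cE(v)-\cE_*\big)\le\int_\R e^{cx}w^2+C\big(\sigma+\|w\|_\infty\big)^{5/2}.
\end{equation}
\end{lem}

\begin{proof}
Now $v\in\cP$ at both ends of each cell, so $2(\cE(v)-\cE_*)=\int e^{cx}(|v'|-Q(v))^2$. We argue in one cell $(a,b)$, which by symmetry we may take decreasing. There $|v'r|\le2|z|$. We apply Gronwall's lemma to the first identity in \eqref{zprime}, starting from the end whose value is closer to $v(x)$. By \eqref{Q}, this gives
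$$|r|\big(|v'|+Q(v)\big)=2|z|\le C\big(\sigma^2+\|w\|_\infty Q(v)^2\big).$$
As $|r|\le|v'|+Q(v)$, estimate \eqref{rpoint} follows.

Put $\ep=\sigma+\|w\|_\infty$, which we may assume positive, and $P=|\psi_k'(\cdot-\xi_k)|$. By \eqref{zprime}, \eqref{close} and \eqref{rpoint}, in $(a,b)$ we have
$$r=O(\ep),\qquad z=-Pr+O(\ep^2),\qquad(e^{cx}z)'=-e^{cx}Pw+O(\ep^2),$$
and $z=O(\ep^2)$ at $a$ and $b$. Let $D=(\xi_k+\ep,\xi_k+\ell_k-\ep)\cap(a,b)$. Define $g$ by $g'=\mathbf 1_D\,r/P$ and $\int_\R e^{cx}P^2g=0$. Since $P$ vanishes linearly at $\xi_k$ and $\xi_k+\ell_k$, we have $\|g\|_\infty\le\|g'\|_{L^1}\le C\ep|\ln\ep|\le C\ep^{1/2}$. Hence
$$X:=\int_De^{cx}r^2=-\int_a^be^{cx}zg'+O(\ep^{5/2})=-\int_a^be^{cx}Pwg+O(\ep^{5/2}).$$
By \eqref{def:mu}, $\mu\int e^{cx}P^2g^2\le X$. Young's inequality then yields $\mu X\le\int_a^be^{cx}w^2+C\ep^{5/2}$. Finally, $(a,b)\setminus D$ has measure $O(\ep)$ by \eqref{ends}, so the integral of $r^2$ over this set is $O(\ep^3)$. Summing over the cells gives \eqref{gap}.
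\end{proof}

\section{Convergence to a generalized terrace solution}\label{sec:conv}

Let $v$ be a confined solution. Since $\cE(v(t))$ is nonincreasing and nonnegative, \eqref{smoothing} shows that $\|w(t)\|_\infty\to0$. After a shift in time, that is after increasing $T$ in Proposition~\ref{prop:split}, we may assume that
\begin{equation}\label{small}
\|w(t)\|_\infty\le\delta_0\qquad\text{for all }t\ge1.
\end{equation}
We stress that the constants below are the same for all confined solutions which satisfy \eqref{small}.

Proposition~\ref{prop:cells} applies to $v(t)$ for each $t\ge1$. The pattern can be read from the successive crossings of the levels $(p_{j-1}+p_j)/2$. These crossings are transversal and $t\mapsto v(t)$ is continuous in $C^1$, so the pattern does not depend on $t$. We set $E(t)=\cE(v(t))-\cE_*$.

\begin{prop}\label{prop:decay}
For $t\ge2$,
\begin{equation}\label{decay}
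0\le E(t)\le Ct^{-3},\qquad\|w(t)\|_\infty^2\le CE(t-1)\le Ct^{-3},\qquad\int_t^\infty\delta\le\frac Ct .
\end{equation}
The shifts $\xi_k(t)$ are Lipschitz, with $|\xi_k'|\le C\delta$ and
\begin{equation}\label{motion}
M_k\,\xi_k'=z_k-e^{c\ell_k}z_{k-1}+O(\delta^2+\sigma^3).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:loj}, the nonincreasing function $E$ tends to $0$, so $E\ge0$. By the same lemma, $E'\le-C^{-1}\delta^2\le-C^{-1}E^{4/3}$. This gives the first estimate for all $t\geq1$, and \eqref{smoothing} gives the second one. For the third one, we sum the inequality $\int_t^{2t}\delta\le C(tE(t))^{1/2}\le C/t$ over dyadic intervals.

The implicit function theorem applies to the condition in Proposition~\ref{prop:cells}$(iv)$. Differentiating this condition in time, we get
$$\big(M_k+O(\delta)\big)\xi_k'=-\int_\R w\,\chi_k(x-\xi_k)\,dx,$$
and in particular $|\xi_k'|\le C\delta$. By \eqref{ends}, the part of the integral outside the $k$-th cell is $O(\delta(\sigma+\delta)^{3/2})=O(\delta^2+\sigma^3)$. In the cell, we replace $\psi_k'(x-\xi_k)$ by $\partial_xv$ with an error $O(\delta^2)$, and we use \eqref{zprime}:
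$$\int_{a_k}^{b_k}e^{c(x-\xi_k)}w\,\partial_xv=e^{c(b_k-\xi_k)}z_{k-1}-e^{c(a_k-\xi_k)}z_k+\frac c2\int_{a_k}^{b_k}e^{c(x-\xi_k)}r^2 .$$
If $c=0$, this gives \eqref{motion}. If $c\neq0$, then $\cE_*=0$ and the last term is $O(\delta^2+\sigma^3)$ by Lemma~\ref{lem:loj}. In that case we also have $|z_k|,|z_{k-1}|\le\sigma^2$, so by \eqref{ends} the exponentials can be replaced by $e^{c\ell_k}$ and $1$ with an error of the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
By Proposition~\ref{prop:decay}, $\xi_k(t)$ and $d_k(t)$ have limits $\xi_k^\infty$ and $d_k^\infty$. Since $d_k\le C(\sigma+\delta)\to0$, we have $d_k^\infty\le0$. With Proposition~\ref{prop:cells}$(i)$, we obtain for $t\geq2$
\begin{equation}\label{dsigma}
|d_k(t)-d_k^\infty|\le\frac Ct,\qquad\sigma(t)\le\frac Ct .
\end{equation}
Let $U=\lp+\sum_k\big(\psi_k(\cdot-\xi_k^\infty)-\psi_k(+\infty)\big)$. By Proposition~\ref{prop:cells}$(iii)$,
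\begin{equation}\label{distance}
\|v(t)-U\|_{W^{1,\infty}}\le C\Big(\sigma(t)+\delta(t)+\int_t^\infty\delta\Big)\le\frac Ct .
\end{equation}
We apply this to each confined solution of Proposition~\ref{prop:split}. The sum of the functions $U(x-ct)-\lp$ is the required generalized terrace solution $\Psi$.

A reflected wave requires $c=0$ and an increasing cell, so it cannot occur if all the speeds are nonzero or if $u_0$ is nonincreasing. If there is no reflected wave, all the cells are decreasing, and $u(t,\cdot)$ is nonincreasing for large $t$. Lastly, if $c_j=0$, take a terrace solution and replace $\phi_j$ by the three waves $\phi_j$, $\phi_j(\eta_j-\cdot)$, $\phi_j$, with shifts such that no two waves overlap at $t=0$. This is a front-like solution, and it stays at a positive distance from all nonincreasing functions.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

We keep the setting of Section~\ref{sec:conv}. For a vector $Z=(Z_1,\dots,Z_{n-1})$, completed by $Z_0=Z_n=0$, define
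$$(AZ)_k=\frac{Z_k-e^{c\ell_k}Z_{k-1}}{M_k}-\frac{Z_{k+1}-e^{c\ell_{k+1}}Z_k}{M_{k+1}},\qquad1\le k<n.$$
Then \eqref{motion} gives
\begin{equation}\label{dmotion}
d_k'=-\sum_lA_{kl}z_l+O(\delta^2+\sigma^3).
\end{equation}
The off-diagonal entries of $A$ are nonpositive. In the variables $\omega_kZ_k$, where $\omega_k=e^{-c(\ell_1+\dots+\ell_k)}$, the map $A$ is the discrete Dirichlet Laplacian with conductances $1/(\omega_kM_k)$. So each principal submatrix $A_S$ has a nonnegative inverse with positive diagonal, and $A$ is symmetric when $c=0$.

System \eqref{system} splits according to the speeds. For the speed $c$, it says that $Z=(s_k^2/2)_{k\in S}$ is a fixed point of $Z\mapsto A_S^{-1}\big((h_k\sqrt{2Z_k})_{k\in S}\big)$. This map preserves the positive orthant and its order, and is homogeneous of degree $1/2$. It is therefore a strict contraction for the complete metric $\max_k|\ln Z_k-\ln\tilde Z_k|$, and \eqref{system} has a unique solution, as announced.

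\subsection{Active junctions}

Let $\cT$ be the set of turning junctions, and put
$$m(t)=\sum_{k\in\cT}|z_k(t)|,\qquad B(t)=\int_t^\infty\big(\delta^2+\sigma^3+m\big).$$
The bound $m\le C\delta$ is too weak for our purpose. We improve it by using the fact that two waves attract each other at a turning junction, although their overlap cannot exceed $C\delta$.

\begin{lem}\label{lem:B}
For $t\ge2$, we have $B(t)\le C\big(E(t-1)^{1/2}+\int_t^\infty\sigma^3\big)\le Ct^{-3/2}$.
\end{lem}

\begin{proof}
Since $\int_t^\infty\delta^2\le CE(t)$, only $m$ has to be estimated. We may assume that $\cT\neq\emptyset$, so $c=0$, and that $E(t-1)>0$. By Proposition~\ref{prop:cells}$(ii)$ and \eqref{decay}, we can choose $\ep=CE(t-1)^{1/2}$ so that, at all times after $t$ and for all $k\in\cT$, we have $d_k<\ep$, and $z_k=0$ if $d_k\le-\ep$. Let $\alpha=A^{-1}(1,\dots,1)$, which is a positive vector, and
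$$Y=\sum_{k\in\cT}\alpha_k(d_k+\ep)_+\in[0,C\ep].$$
At a given time, let $D=\{k\in\cT\,|\ d_k>-\ep\}$ and $\alpha^D=\alpha\mathbf 1_D$. By \eqref{dmotion} and the symmetry of $A$, almost everywhere
$$Y'=-\sum_l(A\alpha^D)_l\,z_l+O(\delta^2+\sigma^3).$$
If $l\in D$, then $(A\alpha^D)_l\ge1$ and $z_l\le0$. If $l\notin D$, then $(A\alpha^D)_l\le0$ and $z_l\ge0$. Hence $Y'\ge m-C(\delta^2+\sigma^3)$. Integrating over $(t,\infty)$ gives the first inequality. The second one follows from \eqref{decay} and \eqref{dsigma}.
\end{proof}

\begin{lem}\label{lem:active}
There are $t_*$ and $K_*$, depending only on $f$ and $R$, such that each crossing junction $k$ satisfies one of the following:
\begin{enumerate}[$(a)$]
\item $\liminf_{t\to\infty}t\,d_k(t)>0$, in which case we call it active;
\item $d_k(t)\le CB(t)\le K_*t^{-3/2}$ for all $t\ge t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{dmotion}, the signs of the entries of $A$ and Proposition~\ref{prop:cells}$(i)$, there is $K>0$ such that
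$$d_k'\ge-K(d_k)_+^2-K(\delta^2+\sigma^3+m)=-K(d_k)_+^2+KB'.$$
Put $\widehat B(t)=B(t)+8K^2\int_t^\infty B^2$. Since $B$ is nonincreasing and $\int_t^\infty B\le Ct^{-1/2}$, we can choose $t_*$ so that $\widehat B\le2B$ for $t\ge t_*$. The function $y=d_k-K\widehat B$ then satisfies $(d_k)_+^2\le2y_+^2+8K^2B^2$, and so
$$y'\ge-K(d_k)_+^2+8K^3B^2\ge-2Ky_+^2\qquad\text{for }t\ge t_*.$$
If $y(t_1)>0$ for some $t_1\ge t_*$, then $y(t)\ge\big(y(t_1)^{-1}+2K(t-t_1)\big)^{-1}$ for $t\geq t_1$, and $(a)$ holds. Otherwise $(b)$ holds.
\end{proof}

Let $S$ be the set of active junctions. They are closed in the limit, because $d_k>0$ for large $t$ and $d_k^\infty\le0$. At every other junction,
\begin{equation}\label{inactive}
\sigma_k\le C(B+\delta)\le Ct^{-3/2}\qquad\text{for }t\geq t_*.
\end{equation}

\subsection{Proof of Theorem~\ref{th:rate}}

In this subsection the constants may depend on the solution.
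\medskip

\textit{Case 1: $S\neq\emptyset$.} For $l\in S$, Proposition~\ref{prop:cells}$(i)$, \eqref{decay} and \eqref{dsigma} give $z_l=d_l^2/(2h_l^2)+O(t^{-5/2})$. For $l\notin S$, Lemma~\ref{lem:B} and \eqref{inactive} give $\int_t^\infty|z_l|=O(t^{-3/2})$. So for $k\in S$ equation \eqref{dmotion} becomes
$$d_k'=-\sum_{l\in S}A_{kl}\frac{d_l^2}{2h_l^2}+e_k,\qquad\text{with }\int_t^\infty|e_k|=O(t^{-3/2}).$$
The functions $\tilde d_k=d_k+\int_t^\infty e_k$ lie between two positive multiples of $1/t$ for large $t$, and
\begin{equation}\label{coop}
\tilde d_k'=-\sum_{l\in S}A_{kl}\frac{\tilde d_l^2}{2h_l^2}+O(t^{-5/2}),\qquad k\in S.
\end{equation}
This system is cooperative in the positive orthant. We compare its solution with $(h_ks_k\zeta)_{k\in S}$, where
$$\zeta(t)=\big(t+K\sqrt{t_0t}\big)^{-1},\qquad t\ge t_0,\quad K>-1.$$
By \eqref{system},
$$(h_ks_k\zeta)'+\sum_{l\in S}A_{kl}\frac{(s_l\zeta)^2}2=h_ks_k(\zeta'+\zeta^2)=-h_ks_k\frac K2\sqrt{\frac{t_0}t}\,\zeta^2 .$$
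We can fix one value $K>0$ and one value $K\in(-1,0)$, independent of the large time $t_0$, such that the two corresponding vectors are respectively below and above $\tilde d$ at $t_0$. Since $\zeta\ge((1+|K|)t)^{-1}$, the right-hand side above dominates the error in \eqref{coop} when $t_0$ is large enough. So the two vectors are a sub-solution and a super-solution, and $d_k=h_ks_k/t+O(t^{-3/2})$ for $k\in S$.

It follows that $\sigma_k=s_k/t+O(t^{-3/2})$ and $z_k=s_k^2/(2t^2)+O(t^{-5/2})$ for $k\in S$. Integrating \eqref{motion} over $(t,\infty)$, we get for every $k$
$$\xi_k(t)=\xi_k^\infty-\frac{\beta_k}t+O(t^{-3/2}).$$
By Proposition~\ref{prop:cells}$(iii)$ and \eqref{decay}, uniformly in $x$,
\begin{equation}\label{expv}
v(t,x)=U(x)+\frac1t\sum_k\beta_k\psi_k'(x-\xi_k^\infty)+O(t^{-3/2}).
\end{equation}
The terms of this sum have supports with disjoint interiors, and $\beta_k>0$ for $k=\min S$.
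\medskip

\textit{Case 2: $S=\emptyset$.} Let $\overline\sigma(t)=\sup_{[t,\infty)}\sigma$. By \eqref{inactive}, Lemma~\ref{lem:B}, \eqref{decay} and \eqref{dsigma},
$$\overline\sigma(t)\le CE(t-1)^{1/2}+C\,\overline\sigma(t)\int_t^\infty\sigma^2\le CE(t-1)^{1/2}+\frac Ct\,\overline\sigma(t).$$
Hence, for large $t$,
\begin{equation}\label{sigmaE}
\sigma(t)+\|w(t)\|_\infty\le CE(t-1)^{1/2}.
\end{equation}
Lemma~\ref{lem:loj} now gives $E(t)\le-CE'(t)+CE(t-1)^{3/2}$. Integrating over $[t,t+1]$, and using that $E$ decreases to $0$, we find $(1+C)E(t+1)\le(C+o(1))E(t-1)$. So $E$ decays exponentially. By \eqref{distance} and \eqref{sigmaE}, so does $\|v(t)-U\|_{W^{1,\infty}}$.

Suppose moreover that no turning junction is closed in the limit. By Proposition~\ref{prop:cells}$(ii)$, Lemma~\ref{lem:gap} applies for large $t$, and with \eqref{sigmaE} it gives
$$E'(t)\le-2\mu E(t)+CE(t-1)^{5/4}.$$
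As $E\to0$, comparison with a multiple of $e^{-9\mu t/5}$ shows that $E=O(e^{-9\mu t/5})$. The last term is then $O(e^{-9\mu t/4})$, and therefore $E=O(e^{-2\mu t})$. By \eqref{distance} and \eqref{sigmaE}, $\|v(t)-U\|_{W^{1,\infty}}=O(e^{-\mu t})$.
\medskip

Finally, we define the active set of $u$ as the union of the sets $S$ over all speeds, and we add up the estimates. In Case~2, expansion \eqref{expv} holds with $\beta=0$, and the shift in time changes $1/t$ only by $O(t^{-2})$. Theorem~\ref{th:rate} is proved. \qed

\section{Optimality of the rates}\label{sec:opt}

\subsection{The algebraic rate}

\begin{proof}[Proof of Theorem~\ref{th:opt}$(i)$]
For small $\ep>0$, take $u_0=\sum_j(\phi_j(\cdot-\xi_j^0)-p_{j-1})$, where $\xi_1^0=0$ and the overlap $\xi_{j+1}^0+\eta_{j+1}-\xi_j^0$ equals $\ep$ if $j\in S$ and $-1$ otherwise. The solution lies between the terrace solutions with shifts $\xi_j^0-(j-1)\ep$ and $\xi_j^0+(J-j)\ep$. So the junctions outside $S$ are open in the limit, and the truncations $v$ of Proposition~\ref{prop:split} are confined solutions with $T=0$ and $R$ independent of $\ep$.

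At $t=0$, we have $r=O(\ep)$ on the overlaps and $r=0$ elsewhere, so $\cE(v(0))\le C\ep^3$. By Lemma~\ref{lem:energy}, for $t\geq1$,
$$\|w(t)\|_\infty\le C\ep^{3/2},\qquad\|v(t)-v(0)\|_{L^2}\le C(t\ep^3)^{1/2}.$$
In particular \eqref{small} holds. Take $t=\tau/\ep$ with $\tau>0$ small. We compare $v(0)$ with the sum in Proposition~\ref{prop:cells}$(iii)$ on the middle part of each wave, and find that each shift has moved by at most $C(\sqrt\tau\,\ep+\ep^{3/2})$. Fixing $\tau$ and then $\ep$ small enough, we get $t\ge t_*$ and $d_k(t)\ge\ep/2>K_*t^{-3/2}$ at the junctions in $S$. By Lemma~\ref{lem:active}, the active set is $S$.

We now perturb $u_0$. Take $R$ and $T$ from Proposition~\ref{prop:split}, valid in a neighborhood of $u_0$, and redefine $v$ accordingly. Since $\cE(v(t))\to0$, we may take $T$ so large that \eqref{smoothing} implies \eqref{small} for $v$ and for any confined solution which is initially $C^1$-close to $v$. Fix $t\ge t_*$ such that $d_k(t)>K_*t^{-3/2}$ at the junctions in $S$, and $d_k(t)<-C/t$ at the others, with $C$ as in \eqref{dsigma}. By continuous dependence, all data close to $u_0$ produce at time $t$ the same pattern and the same strict inequalities. By Lemma~\ref{lem:active} and \eqref{dsigma}, the junctions in $S$ are then active and the others are open in the limit.
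\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}$(ii)$]
We use the steepness argument of~\cite{DGM}. Let $\widehat u$ be the solution with the Heaviside datum, and let $u$ be the solution constructed above for $S=S_*$. For any $y\in\R$, the difference $\widehat u-u(\cdot,\cdot+y)$ is initially nonnegative for $x<0$ and nonpositive for $x>0$. For a $C^1$ reaction, the word of signs of the difference of two solutions can only lose letters as time increases~\cite[Section~2.1]{DGM}. So this difference is never negative at one point and positive at a point further right. This property passes to the limit in the approximation of Proposition~\ref{prop:wp}.

Fix $j\in S_*$ and a large $t$. Choose $x$ and $y$ such that $\widehat u(t,x)=u(t,x+y)=p_j$. Then
$$\partial_x\widehat u(t,x)\le\partial_xu(t,x+y)=-s_j/t+O(t^{-3/2}).$$
By \eqref{inactive}, the junction $j$ is active for $\widehat u$.
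\end{proof}

\subsection{The exponential rate}

\begin{proof}[Proof of Theorem~\ref{th:opt}$(iii)$]
Choose $j$ with $\mu_j=\mu$. We apply the previous sections to the single wave $\phi=\phi_j$, so that $\cP=\{p_{j-1},p_j\}$. It is enough to find a nonincreasing confined solution, with a $C^{1,1}$ datum, which converges no faster than $e^{-\mu t}$. Indeed, we can then add the other waves of the terrace, placed so far away that they never meet it or each other. For such a solution $n=1$, $\sigma=0$ and $E=\cE(v)$.

Let $g$ be a minimizer in \eqref{def:mu}. It satisfies $(\rho_jg')'=-\mu\rho_jg$, and $\rho_jg'$ vanishes at both ends. Integrating from an end, we find first that $g$ is bounded, and then that $|g'|\le C|\phi'|$. Define $\Gamma$ and $H$ on $[\lp,\up]$ by $\Gamma(\phi)=-\phi'g$ and $H(\phi)=\phi'g'$. Then $H\not\equiv0$ and
$$H=Q\Gamma'-Q'\Gamma,\qquad(QH)'-cH=-\mu\Gamma,\qquad|H|\le CQ^2,\qquad|H'|\le C,\qquad|\Gamma'|\le C/Q.$$
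Consider the functional $\Lambda(v)=\int e^{cx}H(v)\,r$, which vanishes on the translates of $\phi$. An integration by parts shows that
$$\Lambda(v)=\text{const}-\mu\int_{-R}^Re^{cx}\Big(\int_{\lp}^{v(x)}\Gamma\Big)dx .$$
Hence $|\Lambda(v(t))|\le C\|v(t)-U\|_\infty$ and $\frac d{dt}\Lambda(v)=-\mu\int e^{cx}\Gamma(v)w$. In the cell, \eqref{Q} gives $w=r'+(c-Q'(v))r$. We integrate by parts again, with $v'=r-Q(v)$, and use \eqref{rpoint}. As long as $\|w\|_\infty\le\delta_0$, we obtain
\begin{equation}\label{Lambda}
\frac d{dt}\Lambda(v)=-\mu\Lambda(v)+\mu\int e^{cx}\Gamma'(v)r^2=-\mu\Lambda(v)+O(\|w\|_\infty^2).
\end{equation}

For small $\ep>0$, let $v_0$ be the solution of $v_0'=-Q(v_0)+\ep H(v_0)$ which leaves $\up$ at $x=0$ and then decreases to $\lp$. It is of class $C^{1,1}$ and lies between two translates of $\phi$ independent of $\ep$. So it generates a confined solution $v$, with $R$ independent of $\ep$. At $t=0$ we have $r=\ep H(v_0)$, whence
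$$\Lambda(v_0)\ge C^{-1}\ep,\qquad E(0)\le C\ep^2,\qquad\|w(0)\|_\infty\le C\ep.$$
The last bound and Kato's inequality give $\|v(\tau)-v_0\|_\infty\le C\ep\tau$ for small $\tau$. Thus $\|w(t)\|_\infty\le C\ep$ for $t\le1$ by \eqref{kato}, and the same holds for $t\ge1$ by \eqref{smoothing}. Now \eqref{gap} and \eqref{smoothing} give
$$E'(t)\le-2\mu E(t)+C\ep^{1/2}E(t-1),\qquad t\ge1.$$
For small $\ep$, it follows by comparison that $E(t)\le C\ep^2e^{-3\mu t/2}$. Therefore $\int_0^\infty e^{\mu t}\|w\|_\infty^2\,dt\le C\ep^2$, and \eqref{Lambda} yields
$$e^{\mu t}\Lambda(v(t))\ge C^{-1}\ep-C\ep^2\qquad\text{for all }t\ge0.$$
For small $\ep$ the right-hand side is positive, so $e^{\mu t}\|v(t)-U\|_\infty$ is bounded away from zero. This completes the proof of Theorem~\ref{th:opt}.
\end{proof}

\end{document}
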